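\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Er}{E_{\sf r}}
\newcommand{\Pe}{P_{\sf e}}
\newcommand{\cq}{c_{\sf q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{A Short Proof of the Superposition-Coding Gain for the Noisy 20 Questions Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Chung, Sadler, Zheng and Hero on the noisy 20 questions problem. The theorem says that over a very noisy binary symmetric channel, and at high rates, queries built from a superposition code have a strictly larger quantized mean-squared-error exponent than queries built from a random block code. The original proof compares two piecewise formulas case by case and uses very-noisy-channel approximations. We replace it by a one-line estimate on the derivative of Gallager's function. This gives the whole theorem, with the same explicit exponent and the same range of rates, for every crossover probability $\epsilon$ with $1/(1+e)\le\epsilon<1/2$. We also show that a different choice of the code parameters gives a strict gain for every $\epsilon\in(0,1/2)$.
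\end{abstract}

\section{Introduction}

Suppose that a player must locate a point $X\sim\text{unif}[0,1]$ by asking an oracle $N$ yes-or-no questions, and that each answer passes through a binary symmetric channel with crossover probability $\epsilon\in(0,1/2)$, written BSC($\epsilon$). How fast can the squared estimation error decay with $N$?

Querying policies are of two kinds. Adaptive policies, such as those of Horstein~\cite{horstein} and of Burnashev and Zigangirov~\cite{bz}, choose each question in the light of the earlier answers. Non-adaptive policies fix all questions beforehand, and amount to block codes for the binary digits of $X$. The monograph~\cite{zhouhero} treats both kinds.

A wrong leading digit costs more than a wrong trailing digit, so it is natural to protect the digits unequally. Variani {\it et al.}~\cite{variani} did this by repetition and obtained an error exponentially small in $\sqrt N$. Chung, Sadler, Zheng and Hero~\cite{cszh} used Cover's superposition codes~\cite{cover}, for which the error is exponentially small in $N$. Their main result, \cite[Theorem~1]{cszh}, is that for $\epsilon$ close enough to $1/2$ these codes achieve an explicit exponent that exceeds the exponent of random block coding throughout a high-rate interval. We know of no proof other than theirs.

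The main contribution of this paper is a much shorter proof of that theorem. In the scheme of~\cite{cszh}, the leading digits are sent at a lower rate over a noisier effective channel, and the \emph{gap to capacity} is the same as for the random block code. When the exponent is written in Gallager's variational form as a function of this gap, the channel enters through a single term. We show in one line that this term is monotone in the crossover probability. The monotonicity gives both the strict gain and the uniqueness of the code parameter. The only coding theorem we use is the classical formula for the random-coding exponent, which~\cite{cszh} also takes as given.

The scheme, its parameters and the bound in Lemma~\ref{lem:sc} come from~\cite{cszh}, and we reprove what we need. The case $\rho=1$ of our monotonicity statement appears in \cite[Appendix~E]{cszh}, where it handles one of three cases. Our new step is to treat all values of Gallager's parameter $\rho$ at once. Comparing exponents through Gallager's function, one $\rho$ at a time, is a known method. It is used in~\cite{extremes,alsan} to compare binary-input channels with the erasure and symmetric channels.

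The paper is organized as follows. Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:rc} reviews random block coding. Section~\ref{sec:spc} treats superposition coding and states the theorem. Section~\ref{sec:compare} compares the two proofs, and Section~\ref{sec:future} lists open questions. All proofs are in the Appendices.

\subsection{Notations}
Logarithms are natural and $\oplus$ is bit-wise addition modulo 2. We write $H_{\sf B}$ and $D_{\sf B}(\cdot\|\cdot)$ for the binary entropy and divergence. For $0<p\le1/2$ and $0\le\rho\le1$, the capacity and Gallager's function of a BSC($p$) are
\begin{equation}\label{eq:CF}
C(p)=\ln2-H_{\sf B}(p),\qquad
F_\rho(p)=\rho\ln2-(1+\rho)\ln\Big(p^{\frac1{1+\rho}}+(1-p)^{\frac1{1+\rho}}\Big).
\end{equation}
The cutoff rate is $E_0(p):=F_1(p)=-\ln\big(1/2+\sqrt{p(1-p)}\big)$, which is written $E_0(1/2,p)$ in~\cite{cszh}. For $\alpha\in(0,1/2)$ we put
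\[
p_\alpha:=\epsilon+\alpha(1-2\epsilon),\qquad
C_2(\alpha):=H_{\sf B}(p_\alpha)-H_{\sf B}(\epsilon)=C(\epsilon)-C(p_\alpha).
\]
Thus $p_\alpha$ is the binary convolution $\alpha*\epsilon$, and $\alpha\mapsto p_\alpha$ is a bijection from $(0,1/2)$ onto $(\epsilon,1/2)$.

\section{Problem Statement: Block Querying and Its Error Exponents}\label{sec:problem}

Fix a rate $R>0$ and let $k=\lfloor NR/\ln2\rfloor$ and $K=2^k$. The first $k$ digits of $X$ form the message $M=\lfloor KX\rfloor$, which is uniform on $\{0,\dots,K-1\}$. A block of queries is given by a codebook $\bz^{(0)},\dots,\bz^{(K-1)}\in\{0,1\}^N$: the $i$-th question asks whether $z_i^{(M)}=1$. The player knows the codebook and receives $\bY=\bz^{(M)}\oplus\bn$, where $\bn$ has i.i.d.\ Bernoulli($\epsilon$) entries. A decoder outputs $\hat M\in\{0,\dots,K-1\}$, and the estimate of $X$ is $\hat X=(\hat M+1/2)/K$.

The quantized cost is
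\[
\cq=(M-\hat M)^2/K^2\le1 .
\]
Its expectation over $X$, the noise and the random codebook is the quantized mean squared error (MSE). The quantized-MSE exponent of a policy and decoder is $E_{\sf q}=\liminf_{N\to\infty}-\frac1N\ln\E[\cq]$, and the MSE exponent $E_{\sf MSE}$ is defined in the same way from $\E[|X-\hat X|^2]$. The position of $X$ within its cell is uniform and independent of $(M,\hat M)$. Hence
\begin{equation}\label{eq:mse}
\E[|X-\hat X|^2]=\E[\cq]+\frac1{12K^2},\qquad E_{\sf MSE}=\min\{E_{\sf q},2R\}.
\end{equation}
A star denotes the best achievable exponent, that is, the supremum over decoders and over the parameters of the code family. The subscripts $\sf rc$ and $\sf spc$ denote random block coding and superposition coding.

\section{Review of Block Querying Based on Random Block Coding}\label{sec:rc}

In a random block code, all bits of all codewords are i.i.d.\ Bernoulli($1/2$). Let $\Pe(N,K,p)$ be the ensemble-average error probability of maximum-likelihood (ML) decoding, for $K$ equiprobable codewords of length $N$ sent over a BSC($p$). For $0\le R\le C(p)$, Gallager's random-coding exponent is
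\begin{equation}\label{eq:Er}
\Er(R,p):=\max_{0\le\rho\le1}\,[F_\rho(p)-\rho R].
\end{equation}
We use the following classical result. The upper bound on $\Pe$ and the properties of $\Er$ are in \cite[Sec.~5.6]{gallagerbook}. The matching lower bound is in~\cite{gallager73}; see also~\cite{bargforney}.

\begin{fact}\label{fact}
Let $0<p<1/2$. If $\frac1N\ln K_N\to R\in(0,C(p))$, then $-\frac1N\ln \Pe(N,K_N,p)\to\Er(R,p)$. The function $\Er(\cdot,p)$ is positive and strictly decreasing on $[0,C(p))$, and
\begin{equation}\label{eq:closed}
\Er(R,p)=\begin{cases}E_0(p)-R,&0\le R\le R_{\sf crit}(p),\\
D_{\sf B}(\gamma_{\sf GV}(R)\|p),&R_{\sf crit}(p)\le R\le C(p).\end{cases}
\end{equation}
Here $R_{\sf crit}(p)=D_{\sf B}\big(\frac{\sqrt p}{\sqrt p+\sqrt{1-p}}\,\big\|\,\frac12\big)$, and $\gamma_{\sf GV}(R)\le1/2$ solves $D_{\sf B}(\gamma\|1/2)=R$.
\end{fact}

A random block code treats all messages alike, so a typical decoding error has cost of order one. The next lemma makes this precise and recovers \cite[Lemma~4]{cszh}.

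\begin{lem}\label{lem:rc}
For $0<R<C(\epsilon)$ we have $E^*_{\sf q,rc}(R)=\Er(R,\epsilon)$, and ML decoding attains this exponent.
\end{lem}
\begin{IEEEproof}
Appendix~\ref{app:rc}.
\end{IEEEproof}

\section{Block Querying Based on Superposition Coding}\label{sec:spc}

\subsection{Encoding and Successive-Cancellation Decoding}

The parameters of a superposition code are a split $R=R_1+R_2$ into positive rates and a number $\alpha\in(0,1/2)$. Let $k_1=\lfloor NR_1/\ln2\rfloor$ and $k_2=k-k_1$. Write $M=2^{k_2}M_1+M_2$, so that $M_1$ holds the $k_1$ most significant bits (MSBs) and $M_2$ holds the other $k_2$ bits. The codewords are
\[
\bz^{(m_1,m_2)}=\bu^{(m_1)}\oplus\bv^{(m_2)},
\]
where the bits of the words $\bu^{(m_1)}$ are Bernoulli($1/2$), the bits of the words $\bv^{(m_2)}$ are Bernoulli($\alpha$), and all these bits are independent.

Successive-cancellation (SC) decoding first finds the word $\bu^{(\hat M_1)}$ nearest to $\bY$ in Hamming distance. It then finds the word $\bv^{(\hat M_2)}$ nearest to $\bY\oplus\bu^{(\hat M_1)}$. The exponent $E_{\sf MSBs,SC}(R_1,\alpha)$ of~\cite{cszh} is formula~\eqref{eq:closed} with $R=R_1$ and $p=p_\alpha$, that is,
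\[
E_{\sf MSBs,SC}(R_1,\alpha)=\Er(R_1,p_\alpha).
\]

\begin{lem}\label{lem:sc}
If $0<R_1<C(p_\alpha)$, then SC decoding has quantized-MSE exponent at least $\min\{\Er(R_1,p_\alpha),\,2R_1\}$.
\end{lem}
\begin{IEEEproof}
Appendix~\ref{app:sc}.
\end{IEEEproof}

\subsection{Error Exponents at a Fixed Gap to Capacity}

If $R_2=C_2(\alpha)$, then $C(p_\alpha)-R_1=C(\epsilon)-R$. So we must compare two channels at the same gap $\Delta$ to capacity. By~\eqref{eq:Er},
\begin{equation}\label{eq:gap}
\Er(C(p)-\Delta,\,p)=\max_{0\le\rho\le1}\,[\rho\Delta-G_\rho(p)],
\qquad G_\rho(p):=\rho\,C(p)-F_\rho(p).
\end{equation}
The channel appears on the right only through $G_\rho(p)$.

\begin{lem}\label{lem:mono}
For every $\rho\in(0,1]$, the function $G_\rho$ is strictly decreasing on $[\frac1{1+e},\frac12]$. Consequently, if $\frac1{1+e}\le\epsilon<p<\frac12$ and $0<\Delta\le C(p)$, then
\begin{equation}\label{eq:compare}
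\Er(C(p)-\Delta,\,p)>\Er(C(\epsilon)-\Delta,\,\epsilon).
\end{equation}
\end{lem}
\begin{IEEEproof}
Appendix~\ref{app:mono}.
\end{IEEEproof}

In this range, then, the noisier channel has the larger exponent at any given gap. With $p=p_\alpha$, inequality~\eqref{eq:compare} is the comparison in \cite[Lemma~6]{cszh}, now with an explicit range of $\epsilon$.

\subsection{Gains in the Quantized-MSE and MSE Exponents}

The following is \cite[Theorem~1]{cszh}, with its hypothesis that $\epsilon$ be sufficiently close to $1/2$ replaced by $\epsilon\ge1/(1+e)\approx0.269$.

\begin{thm}\label{thm}
Let $\frac1{1+e}\le\epsilon<\frac12$ and $R\in(E_0(\epsilon)/3,\,C(\epsilon))$. There is exactly one $\alpha^*\in(0,1/2)$ with
\begin{equation}\label{eq:alpha}
R=C_2(\alpha^*)+E_0(p_{\alpha^*})/3 .
\end{equation}
Superposition coding with $\alpha=\alpha^*$, $R_2=C_2(\alpha^*)$ and SC decoding achieves the quantized-MSE exponent
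\[
E_{\sf q,spc}(R):=E_{\sf MSBs,SC}(R-C_2(\alpha^*),\alpha^*)=\tfrac23E_0(p_{\alpha^*}),
\]
and
\begin{equation}\label{eq:main}
E^*_{\sf q,spc}(R)\ge E_{\sf q,spc}(R)>E^*_{\sf q,rc}(R)=\Er(R,\epsilon).
\end{equation}
\end{thm}
\begin{IEEEproof}
Appendix~\ref{app:thm}.
\end{IEEEproof}

By~\eqref{eq:alpha} we have $E_{\sf q,spc}(R)<2R$, so~\eqref{eq:mse} carries the gain over to the MSE. This recovers \cite[Corollary~1]{cszh}.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm}, $E^*_{\sf MSE,spc}(R)>E^*_{\sf MSE,rc}(R)=\Er(R,\epsilon)$.
\end{cor}

Theorem~\ref{thm} concerns one particular choice of parameters. If we ask only for a gain in the best achievable exponent, no condition on the noise is needed.

\begin{prop}\label{prop}
For every $\epsilon\in(0,1/2)$ and every $R\in(E_0(\epsilon)/3,\,C(\epsilon))$,
\[
E^*_{\sf q,spc}(R)\ge E^*_{\sf MSE,spc}(R)\ge\tfrac23E_0(\epsilon)>\Er(R,\epsilon)=E^*_{\sf q,rc}(R).
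\]
\end{prop}
\begin{IEEEproof}
Appendix~\ref{app:prop}.
\end{IEEEproof}

The proof lets $\alpha\to0$, which takes $R_2$ above $C_2(\alpha)$ and gives up on recovering $M_2$. In the limit, the policy quantizes $X$ more coarsely and applies an ordinary code. That policy and the value $\frac23E_0(\epsilon)$ are known from parameter modulation; see Merhav~\cite[Theorem~2]{merhav}.

\begin{rem}\label{rem}
For the parameters in~\eqref{eq:alpha}, some condition on the noise is necessary. At $\epsilon=0.01$, the strict inequality in~\eqref{eq:main} is reversed for rates just above $E_0(\epsilon)/3$. This is verified in Appendix~\ref{app:prop}.
\end{rem}

\section{Comparison Between the Two Proofs}\label{sec:compare}

Table~\ref{tab} sets the steps of the two proofs side by side. The saving comes from using~\eqref{eq:Er} in place of~\eqref{eq:closed} for the comparison. The two exponents being compared switch branches in~\eqref{eq:closed} at different rates, and their curved branches are defined implicitly through $\gamma_{\sf GV}$. Form~\eqref{eq:Er} has neither branches nor implicit functions.

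\begin{table}[h]
\caption{Steps in the two proofs of Theorem~\ref{thm}}\label{tab}
\centering
\begin{tabular}{|p{3.4cm}|p{6.6cm}|p{5cm}|}
\hline
{\bf Step}&{\bf Proof in~\cite{cszh}}&{\bf Present proof}\\\hline
Strict gain for the MSBs&Three cases; derivative and convexity of $\gamma_{\sf GV}$; Taylor expansion near $\epsilon=1/2$&The estimate~\eqref{eq:key}\\\hline
Uniqueness of $\alpha^*$&Separate monotonicity claim for $\epsilon\approx1/2$&The same estimate at $\rho=1$\\\hline
Value of the exponent&Very-noisy approximation of $\Er$&Pinsker's inequality\\\hline
Random-coding converse&Expansion over bit-error events&Exchangeability of the codewords\\\hline
Range of $\epsilon$&Unspecified interval below $1/2$&$[1/(1+e),1/2)$\\\hline
\end{tabular}
\end{table}

\section{Future Directions}\label{sec:future}

We have shown that the gain from superposition coding follows from the monotonicity of $\rho\,C(p)-F_\rho(p)$. Two questions remain. First, we have not optimized the constant $1/(1+e)$, and it would be interesting to know exactly for which $\epsilon$ inequality~\eqref{eq:main} holds at all the stated rates. Second, neither Theorem~\ref{thm} nor Proposition~\ref{prop} uses the second decoding stage. We do not know whether using it can raise the MSE exponent above $\frac23E_0(\epsilon)$.

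\appendices

\section{Proof of Lemma~\ref{lem:rc}: Quantized-MSE Exponent of Random Block Coding}\label{app:rc}

Write $\Pe=\Pe(N,K,\epsilon)$. Since $\cq\le1$ and $\cq=0$ when $\hat M=M$, ML decoding gives $\E[\cq]\le\Pe$. By Fact~\ref{fact}, it suffices to show that every decoder has $\E[\cq]\ge\Pe/12$.

We use the standard device of sampling from the posterior. Let $W$ consist of the codebook and $\bY$, and let $M'$ be a conditionally independent copy of $M$ given $W$. For every decoder,
\[
\E[(M-\hat M)^2]\ge\E[{\sf Var}(M|W)]=\tfrac12\,\E[(M-M')^2].
\]
The codewords are i.i.d., so the law of $(M,M')$ is unchanged when the same permutation is applied to both labels. Given $M\ne M'$, the pair is therefore uniform on the ordered pairs of distinct labels. The mean of $(m-m')^2$ over these pairs is $K(K+1)/6$. Also, $M'$ is the output of a randomized decoder, and ML decoding minimizes the error probability, so $\Pr(M'\ne M)\ge\Pe$. Hence
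\[
\E[\cq]\ge\frac1{2K^2}\cdot\frac{K(K+1)}6\cdot\Pe\ge\frac{\Pe}{12}.
\]

\section{Proof of Lemma~\ref{lem:sc}: Exponent Achieved by SC Decoding}\label{app:sc}

We have $\bY=\bu^{(M_1)}\oplus(\bv^{(M_2)}\oplus\bn)$. The word in parentheses has i.i.d.\ Bernoulli($p_\alpha$) entries and is independent of $M_1$ and of the words $\bu^{(m_1)}$. The first stage of SC decoding is thus ML decoding of a random block code over a BSC($p_\alpha$), and it fails with probability $\Pe(N,2^{k_1},p_\alpha)$. When it succeeds, $|M-\hat M|<2^{k_2}$, so $\cq<2^{-2k_1}$. Therefore
\[
\E[\cq]\le\Pe(N,2^{k_1},p_\alpha)+2^{-2k_1}.
\]
By Fact~\ref{fact}, the two terms have exponents $\Er(R_1,p_\alpha)$ and $2R_1$.

\section{Proof of Lemma~\ref{lem:mono}: Monotonicity in the Crossover Probability}\label{app:mono}

Let $\frac1{1+e}\le p<\frac12$ and $0<\rho\le1$. Put
\[
q=1-p,\qquad \lambda=\ln(q/p)\in(0,1],\qquad s=\frac{\rho}{1+\rho}\in(0,1/2].
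\]
Differentiating~\eqref{eq:CF} with respect to $p$ gives
\begin{equation}\label{eq:key}
-F_\rho'(p)=\frac{p^{-s}-q^{-s}}{p\cdot p^{-s}+q\cdot q^{-s}}
\;\le\; e^{s\lambda}-1\;<\;\frac{s\lambda}{1-s\lambda}\;\le\;\frac{s\lambda}{1-s}=\rho\lambda=-\rho\,C'(p).
\end{equation}
The first inequality holds because the denominator is an average of $p^{-s}$ and $q^{-s}$, and so is at least $q^{-s}$. The second is $e^x<1/(1-x)$ for $0<x<1$. The third is $\lambda\le1$. Thus $G_\rho'(p)<0$, which proves the first claim.

For the second claim, let $\rho$ attain the maximum in~\eqref{eq:gap} for the channel BSC($\epsilon$). The maximum is positive by Fact~\ref{fact}, while $\rho=0$ gives the value zero, so $\rho>0$. Hence
\[
\Er(C(\epsilon)-\Delta,\epsilon)=\rho\Delta-G_\rho(\epsilon)<\rho\Delta-G_\rho(p)\le\Er(C(p)-\Delta,p).
\]

\section{Proof of Theorem~\ref{thm}: Gain from Superposition Coding}\label{app:thm}

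\emph{Existence and uniqueness of $\alpha^*$.} Put $\Delta=C(\epsilon)-R$ and
\[
g(p):=C(p)-\tfrac13E_0(p)=\tfrac23C(p)+\tfrac13G_1(p).
\]
Equation~\eqref{eq:alpha} says that $g(p_{\alpha^*})=\Delta$. The function $g$ is continuous, and it is strictly decreasing on $[\epsilon,1/2]$ by Lemma~\ref{lem:mono}. The hypothesis on $R$ says that $g(\epsilon)>\Delta>0=g(1/2)$. So there is exactly one solution $\alpha^*\in(0,1/2)$. Its rate $R_1=R-C_2(\alpha^*)$ satisfies
\begin{equation}\label{eq:R1}
0<R_1=\tfrac13E_0(p_{\alpha^*})=C(p_{\alpha^*})-\Delta .
\end{equation}

\emph{Value of the exponent.} For any $p\in(0,1/2)$, let $q=1-p$ and $\tau=(\sqrt q-\sqrt p)/(\sqrt q+\sqrt p)$. Then $1+\tau^2=2/(\sqrt p+\sqrt q)^2$ and $R_{\sf crit}(p)=D_{\sf B}(\frac{1-\tau}2\|\frac12)$. Pinsker's inequality $D_{\sf B}(a\|b)\ge2(a-b)^2$ gives
\[
E_0(p)=\ln(1+\tau^2)\le\tau^2\le2R_{\sf crit}(p).
\]
The rate $E_0(p)/3$ therefore lies on the linear branch of~\eqref{eq:closed}, and
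\begin{equation}\label{eq:balance}
\Er\big(\tfrac13E_0(p),\,p\big)=\tfrac23E_0(p).
\end{equation}
By~\eqref{eq:R1} and~\eqref{eq:balance}, $E_{\sf q,spc}(R)=\Er(R_1,p_{\alpha^*})=2R_1$. Lemma~\ref{lem:sc} shows that SC decoding achieves this exponent. In particular, $E^*_{\sf q,spc}(R)\ge E_{\sf q,spc}(R)$.

\emph{Strict gain.} By~\eqref{eq:R1}, Lemma~\ref{lem:mono} and Lemma~\ref{lem:rc},
\[
E_{\sf q,spc}(R)=\Er(C(p_{\alpha^*})-\Delta,\,p_{\alpha^*})>\Er(C(\epsilon)-\Delta,\,\epsilon)=\Er(R,\epsilon)=E^*_{\sf q,rc}(R).
\]
This proves the theorem.

\section{Proofs of Proposition~\ref{prop} and Remark~\ref{rem}: Other Noise Levels}\label{app:prop}

For the proposition, take $R_1=E_0(\epsilon)/3<R$. For all small $\alpha$ we have $R_1<C(p_\alpha)$. Choosing $\rho=1$ in~\eqref{eq:Er} gives $\Er(R_1,p_\alpha)\ge E_0(p_\alpha)-R_1$, and the right side tends to $2R_1$ as $\alpha\to0$. Lemma~\ref{lem:sc} and~\eqref{eq:mse} now give $E^*_{\sf q,spc}(R)\ge E^*_{\sf MSE,spc}(R)\ge2R_1$. Identity~\eqref{eq:balance} holds for every $p\in(0,1/2)$, so $2R_1=\Er(R_1,\epsilon)>\Er(R,\epsilon)$ by Fact~\ref{fact}. Lemma~\ref{lem:rc} completes the proof.

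For the remark, let $\epsilon=0.01$. Then $-C'(\epsilon)=\ln99\approx4.60$, and the first equality in~\eqref{eq:key} gives $-E_0'(\epsilon)\approx8.21$. Hence $g'(\epsilon)<0<G_1'(\epsilon)$. For small $\alpha>0$, put $\Delta=g(p_\alpha)$ and $R=C(\epsilon)-\Delta$. Then $\alpha$ solves~\eqref{eq:alpha}, and $R$ lies just above $E_0(\epsilon)/3$. By~\eqref{eq:gap} and~\eqref{eq:balance},
\[
\Er(R,\epsilon)\ge\Delta-G_1(\epsilon)>\Delta-G_1(p_\alpha)=\tfrac23E_0(p_\alpha)=E_{\sf MSBs,SC}(R-C_2(\alpha),\alpha).
\]

\end{document}
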